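\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title{An elementary proof of the large time asymptotics\\
of ODE type solutions to nonlinear diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $u$ be a positive solution of $\partial_tu=\Delta u^m+u^\alpha$ in
${\bf R}^N\times(0,\infty)$, with $m>0$, $\alpha<1$ and $m\ge\alpha$, whose initial value
is a bounded $L^r$ perturbation of a positive constant.
Eom and Ishige showed that the normalized difference between $u$ and the spatially constant
solution is asymptotic to a solution of the heat equation, and they expanded it in derivatives
of the Gauss kernel. We give a short, self-contained proof of both results, with the same
parameter ranges and rates. It uses no parabolic regularity theory.
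We estimate only averages of the solution over short time intervals, and we recover the solution
from these averages by a one-sided bound on $\partial_tu$ that follows from scaling.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
This paper concerns the problem
\begin{equation}
\tag{P}
\left\{
\begin{array}{ll}
\partial_t u=\Delta u^m+u^\alpha\quad & \mbox{in}\quad{\bf R}^N\times(0,\infty),\vspace{5pt}\\
u(x,0)=\lambda+\varphi(x) & \mbox{in}\quad{\bf R}^N,
\end{array}
\right.
\end{equation}
under the standing assumptions
\begin{equation}
\label{eq:standing}
m>0,\quad \alpha<1,\quad m\ge\alpha,\quad\lambda>0,\quad
\varphi\in BC({\bf R}^N),\quad\inf\varphi>-\lambda.
\end{equation}
The positive solutions of the equation that do not depend on $x$ are
$$
\zeta_c(t):=\left(c^{1-\alpha}+(1-\alpha)t\right)^{\frac{1}{1-\alpha}},\qquad c>0.
$$
We abbreviate $\zeta:=\zeta_\lambda$. The deviation of $u$ from $\zeta$ and the
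time scale of the diffusion are measured by
\begin{equation}
\label{eq:U}
U(x,t):=\frac{\lambda^\alpha[u(x,t)-\zeta(t)]}{\zeta(t)^\alpha},
\qquad
\sigma(t):=\int_0^tm\zeta(s)^{m-1}\,ds.
\end{equation}

Throughout, $\|\cdot\|_q$ is the norm of $L^q=L^q({\bf R}^N)$,
$G(x,t):=(4\pi t)^{-N/2}e^{-|x|^2/4t}$, and $e^{t\Delta}f:=G(t)*f$.
The letter $\nu$ stands for a multi-index, $[K]$ is the integer part of $K$, and $a_+:=\max\{a,0\}$.
We also put
$$
\kappa:=\frac{1-\alpha}{m-\alpha}\quad\mbox{if}\quad m>\alpha,
\qquad\kappa:=\infty\quad\mbox{if}\quad m=\alpha.
$$
Solutions, subsolutions and supersolutions belong to
$C({\bf R}^N\times[0,\infty))\cap C^{2,1}({\bf R}^N\times(0,\infty))$
and are bounded above and below by positive constants on bounded time intervals.
This is the setting of \cite{EI}, where the local uniformity of the bounds in time is implicit in the
use of the comparison principle (see \cite[(1.3)]{EI}).

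Ishige and Kobayashi~\cite{IKob} introduced the analogue of $U$ for the heat equation with
absorption and determined its large time behavior.
For problem~(P), which is quasilinear unless $m=1$, Eom and Ishige proved the following
two theorems \cite[Theorems~1.1 and 1.2]{EI}. Our aim is a simpler proof of them.

\begin{theorem}
\label{Theorem:1.1}
Suppose that \eqref{eq:standing} holds, that $\varphi\in L^r$ with $1<r<\infty$, and that $u$ solves {\rm (P)}.
Then, for every $q\in[r,\infty]$,
$$
\sigma(t)^{\frac{N}{2}(\frac{1}{r}-\frac{1}{q})}
\big\|U(t)-e^{\sigma(t)\Delta}\varphi\big\|_q
=O\left(\sigma(t)^{-\frac{N}{2r}}\right)+O\left(\sigma(t)^{-\frac{N}{2}(1-\frac{1}{r})}\right)
\quad\mbox{as}\quad t\to\infty.
$$
\end{theorem}

\begin{theorem}
\label{Theorem:1.2}
Suppose that \eqref{eq:standing} holds, that $(1+|x|)^K\varphi\in L^1$ with $0\le K<N+2\kappa$,
and that $u$ solves {\rm (P)}.
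Then there are numbers $M_\nu$, $|\nu|\le K$, such that, for every $q\in[1,\infty]$,
$$
\biggl\|U(t)-\sum_{|\nu|\le K}M_\nu\partial_x^\nu G(\sigma(t))\biggr\|_q
=o\left(\sigma(t)^{-\frac{N}{2}(1-\frac{1}{q})-\frac{K}{2}}\right)
\quad\mbox{as}\quad t\to\infty.
$$
\end{theorem}

In the time variable $\tau=\sigma(t)$, the function $w(x,\tau):=U(x,t)$ obeys
$$
\partial_\tau w=\Delta w+\Delta Q+F,\qquad |Q|\le C\varepsilon(\tau)w^2,\qquad|F|\le C|\varepsilon'(\tau)|w^2,
$$
where $\varepsilon$ decays like $\tau^{-\kappa}$, or exponentially if $\kappa=\infty$.
The obstacle is the term $\Delta Q$. In Duhamel's formula it produces the operator
$\Delta e^{(\tau-s)\Delta}$, whose norm $C(\tau-s)^{-1}$ is not integrable at $s=\tau$.
The proof in \cite{EI}, the only one known to us, moves one derivative onto $w$.
It rests on three outside results:
\begin{itemize}
\item[(a)] Aronson's Gaussian bounds for operators with measurable coefficients \cite{Ar}, for the decay of $w$;
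\item[(b)] the interior gradient estimates for quasilinear equations in \cite[Chapter~V]{LSU}, for the decay of $\nabla w$;
\item[(c)] the expansion theorems of Ishige, Kawakami and Kobayashi \cite{IKK}, which are based on
inductively defined moments.
\end{itemize}

We use none of these, and we estimate no spatial derivative or modulus of continuity of $w$.
Two observations take the place of (a) and (b).
First, $\Delta e^{(\tau-s)\Delta}$ is a derivative in $\tau$. Hence averaging over a time interval of
length $h$ removes the singularity, at a cost that is only logarithmic in $h$.
Second, the condition $m\ge\alpha$ says exactly that $ku(x,k^{m-1}t)$ is a supersolution for $k\ge1$, and therefore
\begin{equation}
\label{eq:BC}
u+(m-1)t\,\partial_tu\ge0.
\end{equation}
If $m\ne1$, this traps $w$ between its backward and forward time averages, up to an error
proportional to $h$. If $m=1$, then $Q=0$ and no averaging is needed.
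The decay of $\varepsilon$ absorbs the logarithm, and the resulting estimate, Lemma~\ref{Lemma:key},
gives both the decay of $w$ and the error bounds in the two theorems.
In place of (c) we use Taylor's formula once, together with dominated convergence.

Several ingredients are borrowed. From \cite{EI} we take the change of variables, the splitting
of Duhamel's integral at $\tau/2$, and the estimate \eqref{eq:early} of its first half.
Inequality \eqref{eq:BC} is of Aronson--B\'enilan type \cite{AB}, and its proof by scaling is that of
B\'enilan and Crandall \cite{BC}.
Passing from averages to values by a one-sided bound is a classical Tauberian device;
Bonforte and V\'azquez \cite{BV} combined it with Green functions to obtain
pointwise bounds for porous medium type equations without Moser iteration.
Lemma~\ref{Lemma:weight} is a standard test function argument (compare \cite{HP}).
Expansions by Taylor's formula go back at least to Duoandikoetxea and Zuazua \cite{DZ},
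and the kernel is expanded in both space and time by Fujigaki and Miyakawa \cite{FM}
and by Ishige and Kawakami \cite{IK}.
What we add is Lemma~\ref{Lemma:key} and the derivation of both theorems from it.

Section~2 contains two linear lemmas, and Section~3 the estimates of $w$.
Theorem~\ref{Theorem:1.1} is deduced in Section~4 and Theorem~\ref{Theorem:1.2} in Section~5.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The value of the constant $C>0$ may change at each occurrence.
Young's inequality gives
\begin{equation}
\label{eq:heat}
\|\Delta^je^{t\Delta}f\|_q\le Ct^{-j-\frac{N}{2}(\frac1p-\frac1q)}\|f\|_p,
\qquad t>0,\quad j=0,1,\quad 1\le p\le q\le\infty,
\end{equation}
and $e^{t\Delta}$ is a contraction on each $L^q$.
Our first lemma supplies both the comparison principle and the a priori integral bounds.

\begin{lemma}
\label{Lemma:weight}
Let $T,\Lambda>0$ and $0\le B\in C([0,T])$. Suppose that $f,g\in BC({\bf R}^N\times[0,T])$ satisfy
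$0\le g\le\Lambda f$ and, in the sense of distributions,
$$
\partial_tf\le\Delta g+B(t)f\quad\mbox{in}\quad{\bf R}^N\times(0,T).
$$
Let $\omega>0$ be a continuous function such that, for some $\ell\ge0$,
\begin{equation}
\label{eq:omega}
\omega(x+y)\le\omega(x)\big(1+|y|/\sqrt T\,\big)^\ell,\qquad x,y\in{\bf R}^N.
\end{equation}
Then, with $C$ depending only on $N$ and $\ell$,
$$
\int_{{\bf R}^N}f(T)\,\omega\,dx\le CE\int_{{\bf R}^N}f(0)\,\omega\,dx,
\qquad E:=\exp\biggl(\Lambda+\int_0^TB\,dt\biggr).
$$
\end{lemma}
{\bf Proof.}
Put $\rho:=e^{-\psi}$ with $\psi(x):=(1+|x|^2/T)^{1/2}$. As $\psi$ is convex,
$\Delta\rho\le|\nabla\psi|^2\rho\le\rho/T$.
The translates of $\rho$ are admissible test functions, because $f$ and $g$ are bounded while $\rho$
and its derivatives decay exponentially. Hence
$\partial_t(\rho*f)\le(\Lambda/T+B)\,\rho*f$, and so $\rho*f(T)\le E\,\rho*f(0)$.
Multiplying by $\omega$ and integrating, we get
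$$
\int_{{\bf R}^N}f(T)\,(\rho*\omega)\,dx\le E\int_{{\bf R}^N}f(0)\,(\rho*\omega)\,dx.
$$
By \eqref{eq:omega}, the ratio $\omega(x-y)/\omega(x)$ lies between the two numbers $(1+|y|/\sqrt T)^{\pm\ell}$.
Thus $C^{-1}\omega\le T^{-N/2}\rho*\omega\le C\omega$, which finishes the proof.
$\Box$\vspace{5pt}

In particular, let $u_1$ be a subsolution and $u_2$ a supersolution of the equation in (P), with $u_1(0)\le u_2(0)$.
Kato's inequality \cite{Kato} states that $\Delta\psi_+\ge{\bf 1}_{\{\psi>0\}}\Delta\psi$
in the sense of distributions for $\psi\in C^2$.
It shows that the lemma applies to $f=(u_1-u_2)_+$ and $g=(u_1^m-u_2^m)_+$, with $\omega=1$ and $B$ constant.
We conclude that $u_1\le u_2$, which is the comparison principle.

The second lemma produces the expansion. Since $s\Delta$ is invariant under parabolic scaling,
it treats the terms $F$ and $\Delta Q$ in the same way.

\begin{lemma}
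\label{Lemma:Taylor}
Let $K\ge0$ and $j\in\{0,1\}$. Let $\mu$ be a signed measure on ${\bf R}^N\times[1,\infty)$ with
$\int(|y|+\sqrt s)^K\,d|\mu|(y,s)<\infty$. Then there are numbers $c_\nu$ such that, for every $q\in[1,\infty]$,
$$
\biggl\|\int_{\{s\le\tau/2\}}(s\Delta)^jG(\cdot-y,\tau-s)\,d\mu(y,s)
-\sum_{|\nu|\le K}c_\nu\partial_x^\nu G(\tau)\biggr\|_q
=o\left(\tau^{-\frac N2(1-\frac1q)-\frac K2}\right)
$$
as $\tau\to\infty$.
\end{lemma}
{\bf Proof.}
For $Z=(y,\theta)\in{\bf R}^{N+1}$ define $\Phi(Z):=(\theta^2\Delta)^jG(\cdot-y,1-\theta^2)$ if $\theta^2\le1/2$,
and $\Phi(Z):=0$ otherwise. The map $\Phi:{\bf R}^{N+1}\to L^q$ is bounded, and it is smooth near $Z=0$.
Since $\partial_tG=\Delta G$, its Taylor series at $0$ is
$$
\sum_{\nu}\sum_{i\ge0}\frac{(-y)^\nu(-\theta^2)^i\theta^{2j}}{\nu!\,i!}\,\partial_x^\nu\Delta^{i+j}G(1).
$$
In each term the degree in $Z$ equals the order of the derivative of $G$. We may therefore write
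$$
\Phi(Z)=\sum_{|\nu|\le K}\pi_\nu(Z)\,\partial_x^\nu G(1)+R(Z),
$$
where $\pi_\nu$ is a homogeneous polynomial of degree $|\nu|$ and
$\|R(Z)\|_q\le C\min\{|Z|^{[K]+1},|Z|^{[K]}\}$.
Thus $|Z|^{-K}\|R(Z)\|_q$ is bounded and tends to $0$ as $Z\to0$.

Take $Z=(y,\sqrt s)/\sqrt\tau$, evaluate at $x/\sqrt\tau$ and multiply by $\tau^{-N/2}$. This gives
$$
{\bf 1}_{\{s\le\tau/2\}}(s\Delta)^jG(x-y,\tau-s)
=\sum_{|\nu|\le K}\pi_\nu(y,\sqrt s)\,\partial_x^\nu G(x,\tau)+\tau^{-\frac N2}R(Z)\Big(\frac{x}{\sqrt\tau}\Big).
$$
With $c_\nu:=\int\pi_\nu(y,\sqrt s)\,d\mu$, the norm in the statement is at most
$$
\tau^{-\frac N2(1-\frac1q)-\frac K2}\int(|y|+\sqrt s)^K\,|Z|^{-K}\|R(Z)\|_q\,d|\mu|(y,s).
$$
The last integral tends to $0$ by dominated convergence.
$\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminary estimates of solutions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
From now on \eqref{eq:standing} holds and $u$ solves (P). Since $\zeta'=\zeta^\alpha$, we have
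$\sigma=\frac{m}{m-\alpha}(\zeta^{m-\alpha}-\lambda^{m-\alpha})$ if $m>\alpha$, and
$\sigma=m\log(\zeta/\lambda)$ if $m=\alpha$. In both cases $\tau=\sigma(t)$ ranges over $[0,\infty)$. Put
$$
w(x,\tau):=U(x,t),\qquad
\varepsilon(\tau):=\lambda^{-\alpha}\zeta(t)^{\alpha-1},\qquad
v:=\frac u\zeta=1+\varepsilon w.
$$
Then, for some constant $d>0$,
\begin{equation}
\label{eq:eps}
\varepsilon(\tau)=\lambda^{-1}(1+d\,\tau)^{-\kappa}\quad\mbox{if}\quad m>\alpha,
\qquad
\varepsilon(\tau)=\lambda^{-1}e^{-d\,\tau}\quad\mbox{if}\quad m=\alpha.
\end{equation}
Differentiating \eqref{eq:U} and the definition of $\varepsilon$, we find
\begin{equation}
\label{eq:wtau}
\partial_\tau w=\frac{\lambda^\alpha\zeta^{1-m}}{m}\Big[\zeta^{-\alpha}\partial_tu-1-\alpha(v-1)\Big],
\qquad
\frac{\lambda^\alpha\zeta^{1-m}}{m}=\frac{|\varepsilon'|}{(1-\alpha)\varepsilon^2}.
\end{equation}
Hence (P) becomes
\begin{equation}
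\label{eq:w}
\partial_\tau w=\mbox{div}\,(v^{m-1}\nabla w)+F=\Delta w+\Delta Q+F,\qquad w(0)=\varphi,
\end{equation}
where
$$
Q:=\frac{v^m-1-m(v-1)}{m\varepsilon},\qquad
F:=\frac{|\varepsilon'|}{(1-\alpha)\varepsilon^2}\big[v^\alpha-1-\alpha(v-1)\big].
$$
We begin with two consequences of the comparison principle.

\begin{lemma}
\label{Lemma:pointwise}
In ${\bf R}^N\times[0,\infty)$ we have
\begin{equation}
\label{eq:bounds}
C^{-1}\le v\le C,\qquad|w|\le C,\qquad|Q|\le C\varepsilon w^2,\qquad|F|\le C|\varepsilon'|w^2.
\end{equation}
Moreover,
\begin{equation}
\label{eq:oneside}
(m-1)\,\partial_\tau w\ge-C/\varepsilon(\tau)\quad\mbox{for}\quad\tau\ge1.
\end{equation}
\end{lemma}
{\bf Proof.}
Let $c_1:=\inf u(0)$ and $c_2:=\sup u(0)$. Comparison with $\zeta_{c_1}$ and $\zeta_{c_2}$ gives
$$
c_1^{1-\alpha}+(1-\alpha)t\le u^{1-\alpha}\le c_2^{1-\alpha}+(1-\alpha)t.
$$
Dividing by $\zeta^{1-\alpha}$, we get $C^{-1}\le v\le C$ and $|v^{1-\alpha}-1|\le C\varepsilon$.
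So $|v-1|\le C\varepsilon$, that is, $|w|\le C$. The bounds on $Q$ and $F$ follow from Taylor's formula at $v=1$.

For $k\ge1$, the function $u_k(x,t):=ku(x,k^{m-1}t)$ satisfies $u_k(0)\ge u(0)$ and
$$
\partial_tu_k-\Delta u_k^m=k^{m-\alpha}u_k^\alpha\ge u_k^\alpha.
$$
Hence $u_k\ge u$, and differentiation at $k=1$ yields \eqref{eq:BC}. Consequently
$$
(m-1)\zeta^{-\alpha}\partial_tu\ge-v\,\zeta^{1-\alpha}/t\ge-C\quad\mbox{for}\quad t\ge\sigma^{-1}(1).
$$
Inserting this into \eqref{eq:wtau} and using $|\varepsilon'|\le C\varepsilon$, we obtain \eqref{eq:oneside}.
$\Box$

\begin{lemma}
\label{Lemma:integral}
{\rm (i)} If $\varphi\in L^r$ with $1\le r<\infty$, then $\sup_{\tau\ge0}\|w(\tau)\|_r<\infty$.
\vspace{3pt}\newline
{\rm (ii)} If $(1+|x|)^K\varphi\in L^1$ with $K\ge0$, then
\begin{align}
\label{eq:moment}
&\int_{{\bf R}^N}(|x|+\sqrt\tau)^K|w(x,\tau)|\,dx\le C\tau^{\frac K2}\quad\mbox{for}\quad\tau\ge1,\\
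\label{eq:tail}
&\int_{\{|x|>\tau\}}|w(x,\tau)|\,dx=o\big(\tau^{-\frac K2}\big)\quad\mbox{as}\quad\tau\to\infty.
\end{align}
\end{lemma}
{\bf Proof.}
For $\eta>0$ the function $\Theta(\xi):=(\xi^2+\eta)^{r/2}$ is smooth and convex. By \eqref{eq:w},
$$
\partial_\tau\Theta(w)\le\mbox{div}\,\big(v^{m-1}\Theta'(w)\nabla w\big)+\Theta'(w)F
=\Delta\int_0^w(1+\varepsilon\xi)^{m-1}\Theta'(\xi)\,d\xi+\Theta'(w)F.
$$
Letting $\eta\to0$ and using \eqref{eq:bounds}, we obtain, in the sense of distributions,
$$
\partial_\tau|w|^r\le\Delta g+C|\varepsilon'||w|^r,\qquad
g:=r\int_0^w(1+\varepsilon\xi)^{m-1}|\xi|^{r-1}\,\mbox{sgn}\,\xi\,d\xi,
$$
and $0\le g\le C|w|^r$.
Since $\int_0^\infty|\varepsilon'|\,d\tau=\varepsilon(0)$,
Lemma~\ref{Lemma:weight} applies on $[0,\tau]$ with $E$ bounded independently of $\tau$.
The weight $\omega=1$ gives (i).

For (ii), let $r=1$ and $\tau\ge1$, and use the weights
$$
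\omega_1(x):=\Big(1+\frac{|x|}{\sqrt\tau}\Big)^K,\qquad
\omega_2(x):=\omega_1(x)\min\Big\{1,\frac{\sqrt\tau+|x|}{\tau}\Big\}.
$$
Both satisfy \eqref{eq:omega} with $T=\tau$ and $\ell=K+1$, and both are at most $(1+|x|)^K$.
The first gives \eqref{eq:moment}. The second gives \eqref{eq:tail}, because $\omega_2\ge\tau^{K/2}$ for $|x|>\tau$,
while $\int|\varphi|\,\omega_2\,dx\to0$ as $\tau\to\infty$ by dominated convergence.
$\Box$\vspace{5pt}

As $w$, $Q$ and $F$ are bounded and continuous, we may test \eqref{eq:w} with the function
$(y,s)\mapsto G(x-y,\tau-s)$ on ${\bf R}^N\times[a,b]$, where $0\le a\le b<\tau$.
This gives Duhamel's formula in the nonsingular form
\begin{equation}
\label{eq:Duhamel}
e^{(\tau-b)\Delta}w(b)=e^{(\tau-a)\Delta}w(a)
+\int_a^b\Big[e^{(\tau-s)\Delta}F(s)+\Delta e^{(\tau-s)\Delta}Q(s)\Big]\,ds.
\end{equation}
For $\tau=2T$ and $b=T$ it describes $e^{T\Delta}w(T)$. What is left of $w(2T)$ is
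$$
D(T):=w(2T)-e^{T\Delta}w(T),
$$
and the following estimate of $D(T)$ is the main step of the paper.

\begin{lemma}
\label{Lemma:key}
Let $0<\beta<\kappa$. There is $C>0$ such that
$$
\big\|(|D(T)|-\delta)_+\big\|_q\le CT^{-\beta}\log\frac e\delta\;\sup_{s\ge T}\|w(s)^2\|_q
$$
for all $T\ge2$, $0<\delta\le1$ and $1\le q\le\infty$.
\end{lemma}
{\bf Proof.}
We may suppose that $A:=\varepsilon(T)\sup_{s\ge T}\|w(s)^2\|_q$ is finite. By \eqref{eq:bounds},
$$
\sup_{s\ge T}\|Q(s)\|_q+\int_T^\infty\|F(s)\|_q\,ds\le CA.
$$
Put $z(\tau):=w(\tau)-e^{(\tau-T)\Delta}w(T)$ for $\tau\ge T$, so that $D(T)=z(2T)$.
For $\eta>0$, formula \eqref{eq:Duhamel} gives
\begin{equation}
\label{eq:z}
e^{\eta\Delta}z(\tau)=\int_T^\tau e^{(\tau+\eta-s)\Delta}F(s)\,ds
+\int_T^\tau\partial_\tau e^{(\tau+\eta-s)\Delta}Q(s)\,ds.
\end{equation}
The first integral has $L^q$ norm at most $CA$. If $m=1$, then $Q=0$, and letting $\eta\to0$ gives
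$\|D(T)\|_q\le CA$, which suffices. So let $m\ne1$.
\vspace{3pt}

{\it Step 1: time averages.}
For $0<h\le1$ and $b\in\{2T,2T+h\}$, set $\bar z_b:=h^{-1}\int_{b-h}^bz(\tau)\,d\tau$.
By Fubini's theorem, the average over $\tau\in(b-h,b)$ of the last term of \eqref{eq:z} equals
$$
e^{\eta\Delta}\int_T^b\frac{e^{(b-s)\Delta}-e^{(b-h-s)_+\Delta}}{h}\,Q(s)\,ds.
$$
As an operator on $L^q$, the fraction has norm at most $2/h$. By \eqref{eq:heat}, its norm is also at most
$C/(b-h-s)$ when $s<b-h$. Using the first bound for $b-s\le2h$ and the second otherwise, we see that
the norm is at most $C/(b+h-s)$. We integrate in $s$ and let $\eta\to0$ to get
\begin{equation}
\label{eq:average}
\|\bar z_b\|_q\le CA\log\frac{2T}{h}.
\end{equation}

{\it Step 2: from averages to values.}
For $|\tau-2T|\le1$ we have $|\partial_\tau e^{(\tau-T)\Delta}w(T)|\le C$ by \eqref{eq:heat} and \eqref{eq:bounds}.
Together with \eqref{eq:oneside}, this shows that for each $x$ the function
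$$
\tau\mapsto\mbox{sgn}(m-1)\,z(x,\tau)+L(\tau-2T)
$$
is nondecreasing on $[2T-1,2T+1]$, where $L:=C/\varepsilon(3T)\ge1$ with $C$ large.
Its value at $2T$ lies between its averages over $(2T-h,2T)$ and $(2T,2T+h)$. Therefore
$$
|D(T)|\le|\bar z_{2T}|+|\bar z_{2T+h}|+Lh\quad\mbox{in}\quad{\bf R}^N.
$$
Choose $h=\delta/L$. Then \eqref{eq:average} yields
$$
\big\|(|D(T)|-\delta)_+\big\|_q\le CA\log\frac{2TL}{\delta}\le CA\log(2TL)\log\frac e\delta.
$$
Finally, by \eqref{eq:eps}, $\log(2TL)$ is $O(\log T)$ if $m>\alpha$ and $O(T)$ if $m=\alpha$.
In either case $\varepsilon(T)\log(2TL)\le CT^{-\beta}$.
$\Box$\vspace{5pt}

The decay of $w$ is a first consequence.

\begin{lemma}
\label{Lemma:decay}
Let $\varphi\in L^r$ with $1\le r<\infty$, and put $p:=\max\{1,r/2\}$.
Then $\sup_{s\ge0}\|w(s)^2\|_p<\infty$, and
\begin{align}
\label{eq:early}
&\big\|e^{T\Delta}w(T)-e^{2T\Delta}\varphi\big\|_q\le CT^{-\frac N2(\frac1p-\frac1q)},\qquad T>0,\quad p\le q\le\infty,\\
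\label{eq:decay}
&\|w(\tau)\|_\infty\le C\tau^{-\frac N{2r}},\qquad\tau>0.
\end{align}
\end{lemma}
{\bf Proof.}
The first claim holds because $w$ is bounded in $L^r\cap L^\infty$ and $2p\ge r$.
By \eqref{eq:Duhamel}, \eqref{eq:heat} and \eqref{eq:bounds}, the left side of \eqref{eq:early} is then at most
$$
CT^{-\frac N2(\frac1p-\frac1q)}\int_0^T\Big(|\varepsilon'(s)|+\frac{\varepsilon(s)}{T}\Big)\,ds,
$$
and the integral does not exceed $2\varepsilon(0)$. This proves \eqref{eq:early}.
Since $p\le r$, it follows that $\|e^{T\Delta}w(T)\|_\infty\le CT^{-N/(2r)}$ for $T\ge2$.

Fix $\beta\in(0,\kappa)$ and suppose that $\|w(\tau)\|_\infty=O(\tau^{-\gamma})$ as $\tau\to\infty$ for some $\gamma\ge0$.
Lemma~\ref{Lemma:key} with $q=\infty$ and $\delta=T^{-N/(2r)}$ gives
$$
\|w(2T)\|_\infty\le CT^{-\frac N{2r}}+CT^{-\beta-2\gamma}\log T,\qquad T\ge2.
$$
So $\gamma$ may be replaced by $\min\{N/(2r),\gamma+\beta/2\}$.
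Starting from $\gamma=0$, we reach \eqref{eq:decay} in finitely many steps.
$\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{Theorem:1.1}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $1<r\le q\le\infty$ and $p:=\max\{1,r/2\}$, and fix $\beta\in(0,\kappa)$.
Note that $p<q$ and $\frac1p-\frac1r=\min\{\frac1r,1-\frac1r\}$. The theorem thus asserts that
$$
\big\|w(2T)-e^{2T\Delta}\varphi\big\|_q=O\left(T^{-\frac N2(\frac1p-\frac1q)}\right)\quad\mbox{as}\quad T\to\infty.
$$
In view of \eqref{eq:early}, it is enough to prove that, for large $T$,
\begin{equation}
\label{eq:goal}
\|D(T)\|_q\le C\delta_0^{1-\frac pq},\qquad\mbox{where}\quad\delta_0:=T^{-\frac N{2p}}.
\end{equation}

By \eqref{eq:decay}, $\|w(s)^2\|_\infty\le CT^{-N/r}\le C\delta_0$ for $s\ge T$.
Since $T^{-\beta}\log(e/\delta_0)\to0$, Lemma~\ref{Lemma:key} in $L^\infty$ with $\delta=\delta_0$
gives $\|D(T)\|_\infty\le2\delta_0$ for large $T$. This is \eqref{eq:goal} for $q=\infty$.

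Now let $q<\infty$. Lemma~\ref{Lemma:key} in $L^p$ and Chebyshev's inequality show that
$$
\big|\{|D(T)|>2\delta\}\big|\le C\delta^{-p}\Big(T^{-\beta}\log\frac e\delta\Big)^p,\qquad0<\delta\le1.
$$
As $q>p$, we conclude that
$$
\|D(T)\|_q^q=q2^q\int_0^{\delta_0}\delta^{q-1}\big|\{|D(T)|>2\delta\}\big|\,d\delta
\le C\delta_0^{q-p}\Big(T^{-\beta}\log\frac e{\delta_0}\Big)^p\le C\delta_0^{q-p}.
$$
This establishes \eqref{eq:goal}, and with it Theorem~\ref{Theorem:1.1}.
$\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{Theorem:1.2}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Choose $\beta\in(0,\kappa)$ with $K<N+2\beta$, and write $\tau=2T$ with $T\ge2$.

We first expand $e^{T\Delta}w(T)$. For $s\ge1$ we have
$|\varepsilon'(s)|+\varepsilon(s)/s\le Cs^{-1-\beta}$ by \eqref{eq:eps}.
Hence \eqref{eq:bounds}, \eqref{eq:moment} and \eqref{eq:decay} with $r=1$ give
$$
\int_{{\bf R}^N}(|y|+\sqrt s)^K\Big(|F(y,s)|+\frac{|Q(y,s)|}{s}\Big)\,dy\le Cs^{-1-\beta-\frac N2+\frac K2},
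$$
which is integrable over $(1,\infty)$. By this and \eqref{eq:moment} at time $1$, the measures
$$
\mu_0:=\big(w(y,1)\,dy\big)\otimes\delta_{\{s=1\}}+F(y,s)\,dy\,ds,\qquad
\mu_1:=\frac{Q(y,s)}{s}\,dy\,ds
$$
on ${\bf R}^N\times[1,\infty)$ satisfy the hypothesis of Lemma~\ref{Lemma:Taylor}.
Here $\delta_{\{s=1\}}$ is the Dirac mass. Formula \eqref{eq:Duhamel} with $a=1$ and $b=T$ reads
$$
e^{T\Delta}w(T)=\sum_{j=0}^1\int_{\{s\le\tau/2\}}(s\Delta)^jG(\cdot-y,\tau-s)\,d\mu_j(y,s).
$$
Lemma~\ref{Lemma:Taylor} therefore provides a function
$W(\tau)=\sum_{|\nu|\le K}M_\nu\partial_x^\nu G(\tau)$ with
\begin{equation}
\label{eq:expansion}
\big\|e^{T\Delta}w(T)-W(\tau)\big\|_q=o\left(\tau^{-\frac N2(1-\frac1q)-\frac K2}\right),\qquad1\le q\le\infty.
\end{equation}

Next we estimate $D(T)$. For $s\ge T$, Lemma~\ref{Lemma:integral}~(i) and \eqref{eq:decay} give
$\|w(s)^2\|_\infty\le CT^{-N}$ and $\|w(s)^2\|_1\le CT^{-N/2}$.
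We apply Lemma~\ref{Lemma:key} with $\delta=T^{-N-K-1}$ and recall that $K<N+2\beta$:
\begin{align*}
\|D(T)\|_\infty&\le\delta+CT^{-\beta-N}\log T=o\big(\tau^{-\frac N2-\frac K2}\big),\\
\int_{\{|x|\le\tau\}}|D(T)|\,dx&\le C\tau^N\delta+CT^{-\beta-\frac N2}\log T=o\big(\tau^{-\frac K2}\big).
\end{align*}
With \eqref{eq:expansion}, these bounds control $w(\tau)-W(\tau)$ in $L^\infty$ and in $L^1(\{|x|\le\tau\})$.
On $\{|x|>\tau\}$, the $L^1$ norm of $w(\tau)$ is $o(\tau^{-K/2})$ by \eqref{eq:tail},
and that of $W(\tau)$ is exponentially small. Altogether,
$$
\|w(\tau)-W(\tau)\|_\infty=o\big(\tau^{-\frac N2-\frac K2}\big),\qquad
\|w(\tau)-W(\tau)\|_1=o\big(\tau^{-\frac K2}\big).
$$
The inequality $\|f\|_q\le\|f\|_1^{1/q}\|f\|_\infty^{1-1/q}$ covers the remaining exponents,
and Theorem~\ref{Theorem:1.2} is proved.
$\Box$

\end{document}
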